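\documentclass[11pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\lb}{\lambda}
\newcommand{\p}{\partial}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\proof}{\noindent{\bf Proof}. }
\newcommand{\qed}{\hfill$\square$\par\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{ip}[theorem]{Inverse Problem}

\title{On the Inverse Problem for the Adder Model of Cell Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the adder model a cell divides at a rate that depends on the size it has gained since birth, a variable that size measurements do not show. We determine how accurately this rate can be recovered from the steady size distribution. For equal mitosis, linear or exponential growth, and a rate of Sobolev regularity $s$ that behaves like $a^{\beta-1}$ at small increments $a$, with $\beta\in\{1,\dots,s\}$, the minimax error for $n$ measured cells is of exact order $2^{-s\sqrt{(\log_2 n)/\beta}}$. For all other rates of regularity $s$ it is of exact order $(\log n)^{-s}$. The latter order persists for unequal division. These orders hold on every open subset of the corresponding class, so that a power rate of convergence is possible nowhere. One convex regularization, which uses neither $s$ nor $\beta$, attains all of them, and the same results hold for deterministic noise. We also prove uniqueness and logarithmic convergence for general growth laws, and show that time-resolved data from a synchronized culture restore H\"older stability for an arbitrary division trigger.
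\end{abstract}

\noindent{\bf Key-words} Adder model. Size-structured populations. Inverse problem. Deconvolution. Minimax rates.

\medskip
\noindent{\bf AMS Class. Numbers} 35R30, 62G05, 62G20, 92D25

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The size distribution of a cell culture is easy to measure, whereas following single cells from birth to division is laborious. One would therefore like to read the law of division off the size distribution. Perthame and Zubelli \cite{PZ} showed that this can be done, at the price of one derivative, when the division rate is a function of size. Single-cell studies have since indicated that in the best studied bacteria division is governed instead by the size {\em added since birth} \cite{Amir,Campos,Taheri}. This is the adder model. The increment may be thought of as the amount of a protein that is made in proportion to growth and is used up at division. Calibrating the adder is thus a basic case of the identification problem for models driven by molecular content, which was raised at the end of \cite{PZ}.

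For size-dependent rates the inverse problem is well understood. A noise of level $\e$ produces an error $\e^{1/2}$ under an $H^2$ bound on the distribution \cite{PZ,DPZ}, a sample of $n$ cells produces an error $n^{-s/(2s+3)}$ \cite{DHRR}, and general division kernels are treated in \cite{DT,BDE}. See \cite{DH} for a survey. For the adder the problem was posed by Doumic, Olivier and Robert \cite{DOR}, whose paper is the closest to ours. They reduce it to a deconvolution, invert it by a Fourier formula, describe it as severely ill-posed, and test an estimator on simulated and real data. As they point out, their formula is formal, because it requires that a certain Fourier transform never vanish. To our knowledge, no error estimate and no lower bound have been proved for this problem.

Let $p(t,a,x)$ be the density of cells of size $x$ and increment $a$. The model, which goes back to \cite{HWG,Taheri}, reads
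\begin{equation}\label{eq:model}
\left\{\begin{array}{l}
\p_t p+\p_a[g(x)p]+\p_x[g(x)p]+g(x)B(a)\,p=0,\qquad 0<a<x,\\[2mm]
\displaystyle N_d(t,x)=g(x)\int_0^x B(a)p(t,a,x)\,da,\\[3mm]
\displaystyle g(x)p(t,0,x)=N_b(t,x)=2\int N_d\Big(t,\frac x\theta\Big)\frac{\kappa(d\theta)}{\theta}.
\end{array}\right.
\end{equation}
Here $g$ is the growth rate and $B$ is the division rate per unit of added size. The functions $N_d$ and $N_b$ are the fluxes of dividing and of newborn cells. The probability measure $\kappa$ is the law of the fraction of the mother that a daughter inherits, and $\kappa=\delta_{1/2}$ is equal mitosis. The two classical growth laws are linear growth, $g=1$, which is the case studied in \cite{PZ}, and exponential growth, $g(x)=x$, which is the usual choice for bacteria. The increment at division has survival function and density
\[
S(a)=\exp\Big(-\int_0^aB\Big),\qquad f=BS .
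\]
A steady state is a solution $e^{\lb t}P(a,x)$ with $\iint P=1$, and what is measured is its marginal $N(x)=\int_0^xP(a,x)\,da$. As in \cite{PZ,DOR}, we take $g$, $\kappa$ and $\lb$ as known.

\begin{ip}\label{IP}
Does $N$ determine $B$? If so, what is the best accuracy with which $B$ can be recovered from a noisy version of $N$, or from the sizes of $n$ cells drawn independently from $N$?
\end{ip}

The answer to the first question is yes. The answer to the second is our main result, Theorem~\ref{th:main}. For equal mitosis and either classical growth law, the rates of regularity $H^s$ fall into $s+1$ classes, and the optimal errors are, up to constant factors,
\[
\begin{array}{l|c|c}
&\text{noise level }\e& n\text{ cells}\\ \hline
\rule{0pt}{16pt}B(a)\sim c\,a^{\beta-1}\text{ as }a\to0,\ \ \beta=1,\dots,s
&\ 2^{-s\sqrt{(2/\beta)\log_2(1/\e)}}\ &\ 2^{-s\sqrt{(\log_2n)/\beta}}\ \\[1mm]
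B(a)=o(a^{s-1})\text{ as }a\to0&(\log(1/\e))^{-s}&(\log n)^{-s}
\end{array}
\]
Smooth rates that are bounded above and below, as is assumed in \cite{PZ}, have $\beta=1$. The errors in the first row decay more slowly than every power of $n$ and faster than every power of $\log n$. The reason is that the kernel of the deconvolution is generated by the unknown itself: the birth size of a cell is a weighted sum of the increments of all its ancestors, and each generation smooths it by $\beta$ derivatives. For unequal division we prove that the second row is unchanged. In the first row we then prove the corresponding lower bound, but only a logarithmic upper bound.

The paper is organized as follows. Section~\ref{sec:prelim} presents the regularization on a classical deconvolution problem. Section~\ref{sec:model} studies the steady state and its dependence on $B$. In Section~\ref{sec:reg} we prove uniqueness and define the reconstruction, and in Section~\ref{sec:rates} we prove the error estimates and their optimality. Section~\ref{sec:sync} shows that a different experiment avoids the severe ill-posedness. Two technical lemmas are proved in the Appendix.

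%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries: Deconvolution on the Half Line}\label{sec:prelim}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Functions on $(0,\infty)$ are extended by zero, and $\hat v(z)=\int_0^\infty e^{-za}v(a)\,da$ is the Laplace transform. Throughout, $s\ge1$ is an integer and $H^s=H^s(0,\infty)$. We begin with a convolution equation whose kernel and right hand side are both known approximately.

\begin{ip}
Let $\omega\ge1$, let $u\ge0$ with $e^{-\omega x}u\in L^1$, and let $w=u*f$, where $f$ is a probability density on $(0,\infty)$. Find $f$ from two functions $U,W$ such that
\begin{equation}\label{eq:UW}
|U(z)-\hat u(z)|+|W(z)-\hat w(z)|\le\delta|z|^2,\qquad \re z\ge\omega .
\end{equation}
\end{ip}

We never divide by $U$. Instead we use the method of the residual \cite{IVT}. Let $\|v\|_\omega=\|e^{-\omega a}v\|_{L^2}$ and consider the set
\begin{equation}\label{eq:C}
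\Big\{\varphi\ge0:\ \int_0^\infty\varphi\le1,\quad \|\varphi\|_\omega\le\frac1\delta,\quad |U\hat\varphi-W|\le\delta|z|^2\ \text{ for }\re z\ge\omega\Big\}.
\end{equation}
It is convex and closed for $\|\cdot\|_\omega$. Let $f_\delta$ be its element of least norm, with $f_\delta=0$ if the set is empty.

\begin{lemma}\label{lm:dec}
Assume \eqref{eq:UW} and $\|f\|_{H^s}\le L\le1/\delta$. There is a constant $C$, depending only on $s$, $L$ and an upper bound for $\omega$, such that the following holds for every integer $M\ge1$.

\noindent(i) If $\hat u(z)\ge e^{-Lz}$ for all real $z\ge\omega$, then
\[
\|f_\delta-f\|_\omega\le CM^{-s}+C^M\delta^{1/2}.
\]
(ii) If $|\hat u(\omega+i\xi)|\ge\gamma$ for all $\xi\in[-M,M]$ outside a set of measure at most $M^{-2s}$, then
\[
\|f_\delta-f\|_\omega\le CM^{-s}+C(\delta M^3/\gamma)^{1/2}.
\]
\end{lemma}

The proof follows the usual pattern for variational source conditions \cite{HW}. The use of Legendre polynomials in (i) comes from the Hausdorff moment problem \cite{Talenti}.

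\medskip
\proof Since $|\hat f|\le1$ and $\hat w=\hat u\hat f$, the function $f$ belongs to the set \eqref{eq:C}. Put $v=f_\delta-f$ and $h=e^{-\omega a}f$. From \eqref{eq:UW} and $|\hat f_\delta|\le1$ we get
\begin{equation}\label{eq:weak}
|\hat u(z)\hat v(z)|\le2\delta|z|^2,\qquad\re z\ge\omega .
\end{equation}
From $\|f+v\|_\omega\le\|f\|_\omega$ we get $\|v\|_\omega^2\le-2\int he^{-\omega a}v$. Hence, for any $h_M$ with $\|h-h_M\|_{L^2(0,\infty)}\le CM^{-s}$,
\begin{equation}\label{eq:dual}
\|v\|_\omega\le CM^{-s}+\Big|2\int_0^\infty h_M\,e^{-\omega a}v\,da\Big|^{1/2}.
\end{equation}

(i) Set $\Phi(t)=t^{-1/2}h(-s\log t)$ for $0<t<1$. Up to a constant factor, $h\mapsto\Phi$ is an isometry from $L^2(0,\infty)$ to $L^2(0,1)$. Each derivative of $\Phi$ costs a factor $t^{-1}=e^{a/s}$, and $\omega\ge1$, so $\|\Phi\|_{H^s(0,1)}\le C$. The orthogonal projection $\sum_{j\le M}c_jt^j$ of $\Phi$ on the polynomials of degree at most $M$ is within $CM^{-s}\|\Phi\|_{H^s(0,1)}$ of $\Phi$ in $L^2(0,1)$, see \cite{CQ}. The normalized Legendre polynomial of degree $m$ has coefficients $\pm\sqrt{2m+1}\binom mj\binom{m+j}j$, so $\sum|c_j|\le C\,9^M$. Take $h_M(a)=\sum c_je^{-(j+1/2)a/s}$. The integral in \eqref{eq:dual} is then $\sum c_j\hat v(\omega+(j+\frac12)/s)$, which is at most $C^M\delta$ in modulus by \eqref{eq:weak}.

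(ii) Extend $h$ to a function with bounded norm in $H^s(\R)\cap L^1(\R)$, and write $h(a)=\int\check h(\xi)e^{-i\xi a}d\xi$. Then $|\check h|\le C$ and $\int_{|\xi|>M}|\check h|^2\le CM^{-2s}$. Define $h_M$ by restricting this integral to the $\xi\in[-M,M]$ for which $|\hat u(\omega+i\xi)|\ge\gamma$. Plancherel's formula gives $\|h-h_M\|_{L^2}\le CM^{-s}$, and \eqref{eq:weak} bounds the integral in \eqref{eq:dual} by $C\delta M^3/\gamma$.
\qed

The integer $M$ occurs only in the proof and not in the definition of $f_\delta$. This is why one procedure will be optimal in all regimes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Model Properties and Dependence upon the Division Rate}\label{sec:model}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We make two standing assumptions. The growth rate satisfies
\begin{equation}\label{as:g}
g(x)=x,\qquad\text{or}\qquad g\in C^1[0,\infty),\quad\inf g>0,\quad g'\in L^\infty .
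\end{equation}
The kernel satisfies
\begin{equation}\label{as:k}
\kappa\text{ is symmetric about }\tfrac12,\qquad \min\operatorname{supp}\kappa=\frac1q>0 .
\end{equation}
Thus $\kappa$ is carried by $[1/q,1-1/q]$, and equal mitosis is the case $q=2$.

Let $E(x)=\exp(\lb\int_0^xdy/g(y))$ if $\inf g>0$, and $E(x)=x^\lb$ if $g(x)=x$. Integrating \eqref{eq:model} along characteristics gives $g(x)E(x)P(a,x)=(EN_b)(x-a)\,S(a)$. As in \cite{DOR}, with $u=EN_b$ and $w=EN_d$ this leads to
\begin{equation}\label{eq:steady}
w=u*f,\qquad gEN=u*S,\qquad N_b(x)=2\int N_d\Big(\frac x\theta\Big)\frac{\kappa(d\theta)}\theta,\qquad\int_0^\infty N=1 .
\end{equation}
Let $f$ be any probability density on $(0,\infty)$, let $S(a)=\int_a^\infty f$, and let $B=f/S$ where $S>0$. By a {\em steady state} we mean a solution of \eqref{eq:steady} with $\lb>0$, $N_b\ge0$ and $\int(1+x)N_b<\infty$. We set
\[
F(x)=\int_0^xN,\qquad D(x)=\int_x^\infty(y-x)N_d(y)\,dy,\qquad \cK h(x)=\int h\Big(\frac x\theta\Big)\,2\theta\,\kappa(d\theta).
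\]
Since $2\theta\kappa(d\theta)$ is a probability measure, $\cK h(x)$ is an average of values of $h$ on $[x/(1-1/q),\infty)$.

\begin{proposition}[Balance laws]\label{pr:bal}
Every steady state satisfies $\int N_d=\lb$, $\int N_b=2\lb$ and $\int xN_b=\int xN_d$. Moreover $\cK D(x)=\int_x^\infty(y-x)N_b(y)\,dy$, and
\begin{equation}\label{eq:D}
D-\cK D=Q,\qquad Q(x)=\lb x-g(x)F(x)+\int_0^x(g'-\lb)F .
\end{equation}
If $g(x)=x$, then $\lb=1$.
\end{proposition}

\proof The third equation in \eqref{eq:steady} gives $\int N_b=2\int N_d$, $\int xN_b=\int xN_d$ and the formula for $\cK D$. Since $(u*S)'=u-w$ and $E'=\lb E/g$, the second equation gives
\begin{equation}\label{eq:marg}
(gN)'+\lb N=N_b-N_d .
\end{equation}
As $E$ is increasing, $gN\le N_b*S$, so $gN$ tends to $0$ at both ends. Integrating \eqref{eq:marg} yields $\int N_d=\lb$. The function $D-\cK D$ vanishes at $0$, has slope $\lb$ there, and has second derivative $N_d-N_b$. Its derivative is therefore $\lb-\lb F-gN$, which is \eqref{eq:D}. Finally, if $g(x)=x$, then $\int xN_d=\iint N_b(y)f(a)\,y^\lb(y+a)^{1-\lb}\,da\,dy$, and this equals $\int yN_b$ only for $\lb=1$.
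\qed

We now introduce the classes of division rates. Fix $\sigma>0$ and the length $R>0$ of the interval on which $B$ is to be recovered. We consider probability densities $f$ with
\[
\|f\|_{s,\sigma}=\sum_{j=0}^s\|e^{\sigma a}f^{(j)}\|_{L^2(0,\infty)}<\infty .
\]
The {\em order} of $f$ is the least $\beta\in\{1,\dots,s\}$ such that $f^{(\beta-1)}(0)\ne0$, and it is $\beta=\infty$ if there is none. Since $f=BS$ and $S(0)=1$, these are the cases listed in the Introduction. Let $\cF_\beta$ be the set of densities of order $\beta$, with the distance given by $\|\cdot\|_{s,\sigma}$. Let $\cF_\beta(L)$ be its open subset defined by
\[
\|f\|_{s,\sigma}<L,\qquad S(R)>1/L,\qquad\text{and}\quad f^{(\beta-1)}(0)>1/L\ \text{ if }\beta\le s .
\]
Unless otherwise stated, $c$ and $C$ denote positive constants depending only on $g,\kappa,s,\sigma,R,L$.

In the rest of this section $g=1$ or $g(x)=x$. The two cases are handled together by setting
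\[
(\ell,\ \chi(x),\ \kappa_*(d\theta))=\begin{cases}(\lb,\ 1,\ \kappa(d\theta))&\text{if }g=1,\\ (0,\ x^{-2},\ 2\theta\kappa(d\theta))&\text{if }g(x)=x,\end{cases}
\qquad f_*=\frac{e^{-\ell a}f}{\hat f(\ell)},\qquad S_*=e^{-\ell a}S .
\]
Let $A_j$ with density $f_*$ and $\theta_j$ with law $\kappa_*$ be independent, and let $\mu$ be the density of
\begin{equation}\label{eq:X}
X=\sum_{j\ge1}\Theta_jA_j,\qquad\Theta_j=\theta_1\cdots\theta_j .
\end{equation}
The reduction of the steady state to a fixed point problem is in \cite{HWG,GM}, and the series \eqref{eq:X} is the classical solution of such a problem \cite{Vervaat}. We give a proof because we need uniform bounds.

\begin{proposition}[Representation]\label{pr:rep}
Every $f\in\cF_\beta(L)$ has a unique steady state. If $g=1$, then $\lb$ is the root of $2\hat f(\lb)=1$. In both cases, for a constant $Z>0$,
\begin{equation}\label{eq:rep}
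u=Z^{-1}e^{\ell x}\mu,\qquad N=Z^{-1}\chi\,(\mu*S_*).
\end{equation}
The quantities $\lb$, $Z$ and $\int xN_d$ lie in $[c,C]$. Moreover $N\le C$, $\int e^{cx}N_d\le C$ and $\PP(X\le x)\le Cx^2$.
\end{proposition}

\proof If $g=1$, then $\int N_d=\hat f(\lb)\int N_b$, so $2\hat f(\lb)=1$. This determines $\lb$, and $c\le\lb\le C$ because $f$ is bounded and has bounded mean. For a probability density $\nu$, let $\cT\nu$ be the density of $\theta_1(Y+A_1)$, where $Y$ is an independent variable with density $\nu$. In both cases the first and third equations of \eqref{eq:steady} say that the integrable function $e^{-\ell x}u$ is a multiple of a fixed point of $\cT$. Now
\begin{equation}\label{eq:iter}
\cT^j\nu\ \text{ is the density of }\ \Theta_1A_1+\dots+\Theta_jA_j+\Theta_jY,
\end{equation}
and $\Theta_j\le(1-1/q)^j$. So $\mu$ is the only fixed point, and any steady state is given by \eqref{eq:rep}.

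Since $f_*\le C$, we have $\PP(X\le x)\le\PP(A_1\le qx,\,A_2\le q^2x)\le Cx^2$. Since $\sum_{j\ge0}(1-1/q)^j=q$, convexity gives $\EE e^{t(A_0+X)}\le\EE e^{tqA_0}\le C$ for $t=\sigma/(2q)$. Also $\mu*S_*(x)\le\PP(X\le x)$. Hence $\chi\,(\mu*S_*)$ is bounded and integrable, and \eqref{eq:rep} does define a steady state. The identity $\int N_b=2\lb$ gives $Z=1/(2\lb)$ if $g=1$, and $Z=\frac12\EE(1/X)$ if $g(x)=x$. The remaining bounds follow from $N_d=\lb\,\mu*f_*$ and $N_d=(\mu*f)/(Zx)$ respectively.
\qed

For equal mitosis, \eqref{eq:X} gives
\begin{equation}\label{eq:prod}
\hat\mu(z)=\prod_{j\ge1}\hat f_*(2^{-j}z).
\end{equation}
In particular, for $g(x)=x$ the Fourier transform of $u$ has real zeros as soon as that of $f$ does, for instance when $f$ has a uniform density as a convolution factor. The non-vanishing hypothesis of \cite{DOR} can therefore fail. The next lemma, proved in Appendix~\ref{ap:prod}, shows that the zeros do no harm.

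\begin{lemma}[Decay of the kernel]\label{lm:prod}
Let $\kappa=\delta_{1/2}$, $\beta\le s$ and $f\in\cF_\beta(L)$. For every integer $J\ge1$,
\[
|\hat\mu(1+i\xi)|\ge C^{-J}\,2^{-\beta J^2/2}
\]
for all $\xi\in[-2^J,2^J]$ outside a set of measure at most $2^{-2sJ}$.
\end{lemma}

A change of $f$ affects every term of \eqref{eq:X}. The last result of this section says that it is enough to control its effect on one generation. A bar marks the objects attached to a second density $\bar f$.

\begin{lemma}[Comparison]\label{lm:comp}
Let $f,\bar f\in\cF_\beta(L)$ have the same $\lb$. Suppose that, for a sufficiently small $\eta>0$,
\begin{equation}\label{eq:rel}
|\mu*(\bar f_*-f_*)|\le\eta\;\mu*f_*,\qquad|\mu*(\bar S_*-S_*)|\le\eta\;\mu*S_* .
\end{equation}
Then
\[
\operatorname{dist}(N,\bar N):=\big\|\sqrt N-\sqrt{\bar N}\big\|_{L^2}+\|N-\bar N\|_{L^1}+\|N-\bar N\|_{L^2}\le C\eta\log\frac1\eta .
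\]
\end{lemma}

\proof The first inequality in \eqref{eq:rel} gives $(1-\eta)\mu\le\bar\cT\mu\le(1+\eta)\mu$. The operator $\bar\cT$ is linear and positive, so this can be iterated. Using also the second inequality, the function $N_j=\chi\,(\bar\cT^j\mu*\bar S_*)$ satisfies
\begin{equation}\label{eq:sand}
(1-\eta)^{j+1}ZN\le N_j\le(1+\eta)^{j+1}ZN .
\end{equation}
By \eqref{eq:iter}, the densities $\bar\cT^j\mu$ and $\bar\mu=\bar\cT^j\bar\mu$ can be coupled at mean distance at most $Ct^3$, where $t=(1-1/q)^{j/3}$. As $\bar S_*$ has total variation $2$ on $\R$, we get $\|(\bar\cT^j\mu-\bar\mu)*\bar S_*\|_{L^1}\le Ct^3$. For $j\ge2$ both $N_j$ and $\bar Z\bar N$ are bounded by $C$, as in the previous proof. Splitting the integral at $x=t$ gives
\[
\|N_j-\bar Z\bar N\|_{L^1}\le Ct+Ct^{-2}t^3\le Ct .
\]
Choose $j$ of order $\log(1/\eta)$ so that $t\le\eta^2$. Together with \eqref{eq:sand}, this yields
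\[
\big\|\sqrt{ZN}-\sqrt{\bar Z\bar N}\big\|_{L^2}\le C\eta\log(1/\eta).
\]
The same bound then holds for $|\sqrt Z-\sqrt{\bar Z}|$, and hence for $\|\sqrt N-\sqrt{\bar N}\|_{L^2}$. This last quantity controls the other two terms, because $N$ and $\bar N$ are bounded probability densities.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The Inverse Problem and a Convex Regularization}\label{sec:reg}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We return to general $g$ and $\kappa$. With exact data no condition on $f$ is needed, because the Laplace transform of $u$ cannot vanish on the real axis. Set $\omega=1+\lb/\inf g$ if $\inf g>0$, and $\omega=1$ if $g(x)=x$.

\begin{theorem}[Uniqueness]\label{th:uniq}
Assume \eqref{as:g} and \eqref{as:k}. If two probability densities have steady states with the same $\lb$ and $N$, they are equal almost everywhere.
\end{theorem}

\proof Since $D$ tends to $0$ at infinity, \eqref{eq:D} gives $D(x)=\sum_{j\ge0}\cK^jQ(x)$ for $x>0$. Thus $\lb$ and $N$ determine $N_d=D''$, and then $N_b$, $u$ and $w$. For real $z\ge\omega$ we have $0<\hat u(z)<\infty$ and $\hat f(z)=\hat w(z)/\hat u(z)$. These values determine $f$.
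\qed

We measure the noise in a weak way. The data are a measurable function $F^\e$ such that
\begin{equation}\label{eq:noise}
|F^\e(x)-F(x)|\le\e(1+x),\qquad x\ge0 .
\end{equation}
This holds for the primitive of any $N^\e$ with $\|N^\e-N\|_{L^r}\le\e$ for some $1\le r\le\infty$, so it includes the noise model of \cite{PZ}. For a sample of $n$ cells we take for $F^\e$ the empirical distribution function, with
\begin{equation}\label{eq:en}
\e=\sqrt{(\log n)/n}.
\end{equation}
The Dvoretzky--Kiefer--Wolfowitz inequality $\PP(\sup|F^\e-F|>\e)\le2e^{-2n\e^2}$, see \cite{Massart}, shows that \eqref{eq:noise} then fails with probability at most $2n^{-2}$.

Put $\Lambda=\log(1/\e)$. The reconstruction has three steps. The first one solves the dilation equation \eqref{eq:D}, which is an integrated form of the equation treated in \cite{PZ,DPZ,DT,BDE}.

\begin{enumerate}
\item Define $Q^\e$ by \eqref{eq:D} with $F^\e$ in place of $F$. For $x\ge\e$ let $D^\e(x)=\sum_{j\ge0}\cK^j(Q^\e\one_{(0,\Lambda^2]})(x)$, which is a finite sum. For $0\le x<\e$ let $D^\e(x)=D^\e(\e)$.

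\item With $\phi_z(x)=E(x)e^{-zx}$, define for $\re z\ge\omega$
\begin{equation}\label{eq:defUW}
\begin{aligned}
W(z)&=\lb\phi_z(0)+\phi_z'(0)D^\e(0)+\int_0^\infty\phi_z''\,D^\e,\\
U(z)&=2\lb\phi_z(0)+\phi_z'(0)D^\e(0)+\int_0^\infty\phi_z''\,\cK D^\e .
\end{aligned}
\end{equation}

\item With $\delta=\e\Lambda^6$, let $f_\delta$ be the element of least norm of the set \eqref{eq:C}, and define
\begin{equation}\label{eq:Be}
B^\e(a)=\frac{f_\delta(a)}{\max\big(1-\int_0^af_\delta,\ \e\big)} .
\end{equation}
\end{enumerate}
The procedure uses only $F^\e,\e,\lb,g$ and $\kappa$. We analyze it under the a priori bounds
\begin{equation}\label{as:L}
\|f\|_{H^s}+\int_0^\infty e^{x/L}N_d\le L,\qquad\min\Big(\lb,\ \int_0^\infty xN_d,\ S(R)\Big)\ge\frac1L .
\end{equation}
For the two classical growth laws, Proposition~\ref{pr:rep} shows that they hold on every class $\cF_\beta(L)$, with a larger constant in place of $L$.

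\begin{proposition}[Stability of the fluxes]\label{pr:flux}
Assume \eqref{as:g}, \eqref{as:k}, \eqref{eq:noise} and \eqref{as:L}. For $\e\le c$, the functions \eqref{eq:defUW} satisfy \eqref{eq:UW} with $\delta=\e\Lambda^6$.
\end{proposition}

\proof On $(0,\Lambda^2]$ we have $|Q^\e-Q|\le C\e\Lambda^4$. For $x>\Lambda^2$ we have $D^\e(x)=0$ and $0\le D(x)\le L^2e^{-\Lambda^2/L}\le\e$. On $[\e,\Lambda^2]$ we have $D^\e-D=Q^\e-Q+\cK(D^\e-D)$. By induction on $j$,
\[
|D^\e(x)-D(x)|\le\e+Cj\,\e\Lambda^4\qquad\text{if }x\ge\e\text{ and }x>(1-1/q)^j\Lambda^2 .
\]
Some $j\le C\Lambda$ covers all $x\ge\e$. Since $D$ is $\lb$-Lipschitz, $|D^\e-D|\le C\e\Lambda^5$ on $[0,\infty)$.

By Proposition~\ref{pr:bal} and two integrations by parts, the formulas \eqref{eq:defUW} with $D$ in place of $D^\e$ give $\hat w(z)=\int\phi_zN_d$ and $\hat u(z)=\int\phi_zN_b$. Moreover $|\phi_z'(0)|+\|\phi_z''\|_{L^1}\le C|z|^2$ for $\re z\ge\omega$. Indeed, either $E(x)=x$, or $E+|E'|+|E''|\le Ce^{(\omega-1)x}$. The left hand side of \eqref{eq:UW} is thus at most $C\e\Lambda^5|z|^2\le\delta|z|^2$.
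\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovery Estimates and their Optimality}\label{sec:rates}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Our first estimate holds for all the growth laws and kernels under consideration.

\begin{theorem}[Logarithmic convergence]\label{th:log}
Assume \eqref{as:g}, \eqref{as:k}, \eqref{eq:noise} and \eqref{as:L}. Then, for $\e\le c$,
\[
\|B^\e-B\|_{L^2(0,R)}\le C\big(\log(1/\e)\big)^{-s}.
\]
\end{theorem}

\proof If $\inf g>0$ then $u\ge N_b$, and otherwise $u=xN_b$. By \eqref{as:L} and Proposition~\ref{pr:bal}, both $N_b$ and $xN_b$ have mass at least $c$ and first moment at most $C$. Jensen's inequality gives $\hat u(z)\ge e^{-Cz}$ for real $z\ge\omega$. By Proposition~\ref{pr:flux} we may apply Lemma~\ref{lm:dec}~(i). Taking for $M$ the integer part of a small multiple of $\Lambda$, we obtain $\|f_\delta-f\|_\omega\le C\Lambda^{-s}$.

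On $(0,R)$ the function $1-\int_0^af_\delta$ differs from $S$ by at most $C\|f_\delta-f\|_\omega$. For small $\e$ it is therefore larger than $1/(2L)\ge\e$, and
\begin{equation}\label{eq:fB}
\|B^\e-B\|_{L^2(0,R)}\le C\|f_\delta-f\|_\omega .
\end{equation}
The theorem follows.
\qed

To discuss optimality, let $g=1$ or $g(x)=x$, and let $\cU$ be a set of densities. The best possible errors on $\cU$ are
\[
\mathcal E(\e,\cU)=\inf_{\tilde B}\ \sup_{f\in\cU}\ \sup_{F^\e}\|\tilde B-B\|_{L^2(0,R)},\qquad
\mathcal R(n,\cU)=\inf_{\tilde B}\ \sup_{f\in\cU}\ \EE\|\tilde B-B\|_{L^2(0,R)} .
\]
In the first expression $F^\e$ ranges over the data satisfying \eqref{eq:noise}, and $\tilde B$ is any function of $\lb$ and $F^\e$. In the second, $\tilde B$ is any measurable function of $\lb$ and of $n$ independent sizes with density $N$. Set
\[
r_\beta(\e)=\exp\Big(-s\sqrt{\tfrac2\beta\,\log q\,\log\tfrac1\e}\,\Big)\quad\text{for }\beta\le s,\qquad r_\infty(\e)=\big(\log\tfrac1\e\big)^{-s}.
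\]

\begin{theorem}[Optimal rates]\label{th:main}
Let $g=1$ or $g(x)=x$, and assume \eqref{as:k}. Let $\beta\in\{1,\dots,s,\infty\}$, and let $\cU$ be any nonempty open subset of $\cF_\beta(L)$. The following holds for small $\e$ and large $n$, with constants that may depend on $\cU$.

\noindent(i) For every kernel $\kappa$,
\[
\mathcal E(\e,\cU)\ge c\,r_\beta(\e),\qquad\mathcal R(n,\cU)\ge c\,r_\beta(n^{-1/2}).
\]
The first bound remains true if the data are required to come from a density within $\e$ of $N$ in both $L^1$ and $L^2$.

\noindent(ii) If $\kappa=\delta_{1/2}$, or if $\beta=\infty$, then
\[
\mathcal E(\e,\cU)\le C\,r_\beta(\e),\qquad\mathcal R(n,\cU)\le C\,r_\beta(n^{-1/2}).
\]
These bounds are attained, uniformly on $\cF_\beta(L)$, by the reconstruction \eqref{eq:Be}, which does not depend on $s,\beta,\sigma,L$ or $R$.
\end{theorem}

For $q=2$ these are the orders in the table of the Introduction. The simulations of \cite{DOR} use $B(a)=a^2$, for which $\beta=3$ when $s\ge3$, and show an error close to $n^{-0.16}$ over the range of sample sizes tested. By part (i), no such power law can hold for large $n$ uniformly on a neighborhood of that rate.

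The lower bound rests on the following statement about the direct problem.

\begin{proposition}[Indistinguishable rates]\label{pr:pair}
Under the assumptions of Theorem~\ref{th:main}, for every small $\e$ there are $f,\bar f\in\cU$ with the same $\lb$ such that
\[
\operatorname{dist}(N,\bar N)\le\e,\qquad\|B-\bar B\|_{L^2(0,R)}\ge c\,r_\beta(\e).
\]
\end{proposition}

To construct the pair we need to know how strongly convolution with $\mu$ damps oscillations. Put $\rho=R/5$, $I=[2\rho,3\rho]$ and $I'=[\rho,4\rho]$. The next lemma is proved in Appendix~\ref{ap:smooth}.

\begin{lemma}[Smoothing]\label{lm:smooth}
There are $c,C>0$, depending on $\cU$, with the following property. For every integer $J\ge1$ there is $f\in\cU$ such that $f\ge c$ on $I'$, the ball of $\cF_\beta$ with center $f$ and radius $c$ lies in $\cU$, and
\[
|\mu*\psi^{(k)}|\le\Gamma\,\|\psi\|_{L^\infty}\;\mu*\one_{I'}\qquad\text{for all }\psi\in H^k(\R)\text{ supported in }I.
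\]
Here $(k,\Gamma)=(\beta J,\ C^Jq^{\beta J^2/2})$ if $\beta\le s$, and $(k,\Gamma)=(J,\ (CJ)^J)$ if $\beta=\infty$.
\end{lemma}

\noindent{\bf Proof of Proposition~\ref{pr:pair}}. Take $f$, $k$ and $\Gamma$ from the lemma, and let $M$ be a large integer with $2M\ge k+s+2$. Let $V$ vanish outside $I$ and be a multiple of
\[
\cos(2Mt)\,(1-\cos t)^M,\qquad t=2\pi(a-2\rho)/\rho\in[0,2\pi],
\]
on $I$. This function vanishes to order $2M$ at both ends of $I$, so $V\in H^{2M}(\R)$. It is a trigonometric polynomial in $t$ whose frequencies have modulus in $[M,3M]$. By Parseval's identity,
\begin{equation}\label{eq:bern}
cM\|V^{(j)}\|_{L^2}\le\|V^{(j+1)}\|_{L^2}\le CM\|V^{(j)}\|_{L^2},\qquad0\le j<2M .
\end{equation}
Normalize $V$ by $\|V^{(k+2)}\|_{L^2}=\alpha M^{-s}$, with $0<\alpha\le1$, and define
\[
\bar S=S+e^{\ell a}V^{(k+1)},\qquad\bar f=-\bar S'=f-e^{\ell a}\big(V^{(k+2)}+\ell V^{(k+1)}\big).
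\]
By \eqref{eq:bern}, $\|\bar f-f\|_{L^\infty}+\|\bar f-f\|_{s,\sigma}\le C\alpha$. Both $\bar f-f$ and $e^{-\ell a}(\bar f-f)$ are derivatives of functions supported in $I$, so they have integral zero. Hence, for a small $\alpha$ that is independent of $J$ and $M$, the function $\bar f$ is a probability density in $\cU$ and has the same $\lb$ as $f$.

By \eqref{eq:bern} again, $\|\bar f-f\|_{L^2(0,R)}\ge\frac\alpha2M^{-s}$ for large $M$. The formula $f=B\exp(-\int_0^aB)$ gives $|\bar f-f|\le|\bar B-B|+B\|\bar B-B\|_{L^1(0,R)}$ on $(0,R)$. Therefore
\begin{equation}\label{eq:sep}
\|\bar B-B\|_{L^2(0,R)}\ge cM^{-s}.
\end{equation}

On the other hand, $\bar S_*-S_*=(V')^{(k)}$ and $\bar f_*-f_*=-(V''+\ell V')^{(k)}/\hat f(\ell)$. Since $s\ge1$,
\[
\|V'\|_{L^\infty}+\|V''\|_{L^\infty}\le C\|V'''\|_{L^2}\le C(C/M)^{k-1}M^{-s}\le(C/M)^k .
\]
Both $f_*$ and $S_*$ are at least $c\one_{I'}$. Lemma~\ref{lm:smooth} thus shows that \eqref{eq:rel} holds for every
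\[
\eta\ge\Gamma\,(C/M)^k .
\]

It remains to choose $J$ and $M$. If $\beta=\infty$, take $J=\lceil2\Lambda\rceil$ and $M=C_1J$, with a large fixed integer $C_1$. Then $\Gamma(C/M)^k\le e^{-J}\le\e^2$, and we take $\eta=\e^2$.

If $\beta\le s$, define $J_\e>0$ by
\begin{equation}\label{eq:Je}
q^{-\beta J_\e^2/2}=\e,\qquad\text{so that}\qquad q^{-sJ_\e}=r_\beta(\e).
\end{equation}
Take $J=\lceil J_\e\rceil+J_1$, with a large fixed integer $J_1$, and $M=\lceil q^J\rceil$. Since $J^2\ge J_\e^2+J_1J$,
\[
\Gamma\,(C/M)^k\le C^Jq^{-\beta J^2/2}\le\e\,\big(Cq^{-\beta J_1/2}\big)^J\le\e\,2^{-J},
\]
and we take $\eta=\e2^{-J}$. Note that $\log(1/\eta)\le CJ^2$.

In both cases, for small $\e$, the condition $2M\ge k+s+2$ holds and $C\eta\log(1/\eta)\le\e$. Lemma~\ref{lm:comp} gives $\operatorname{dist}(N,\bar N)\le\e$. Since $M^{-s}\ge c\,r_\beta(\e)$, \eqref{eq:sep} completes the proof.
\qed

\noindent{\bf Proof of Theorem~\ref{th:main}}. (i) Take the pair of Proposition~\ref{pr:pair}. The data $(\lb,N)$ are admissible for both $f$ and $\bar f$, so any procedure errs by at least $\frac12\|B-\bar B\|_{L^2(0,R)}$ on one of them.

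For samples we use Le Cam's two-point argument \cite{Tsybakov}, with $\e=n^{-1/2}$. The product densities satisfy $\int\sqrt{N^{\otimes n}\bar N^{\otimes n}}\ge(1-\frac1{2n})^n\ge\frac12$. By the Cauchy--Schwarz inequality, $\int\min(N^{\otimes n},\bar N^{\otimes n})\ge\frac18$. The expected errors of any estimator at $f$ and at $\bar f$ therefore add up to at least $\frac18\|B-\bar B\|_{L^2(0,R)}$.

(ii) Assume \eqref{eq:noise}. If $\beta=\infty$, the bound is Theorem~\ref{th:log}. Let now $\beta\le s$ and $q=2$. For both growth laws $\omega=1+\ell$, so \eqref{eq:rep} gives $\hat u(\omega+i\xi)=Z^{-1}\hat\mu(1+i\xi)$. Proposition~\ref{pr:flux}, Lemma~\ref{lm:prod} and Lemma~\ref{lm:dec}~(ii) with $M=2^J$ yield
\[
\|f_\delta-f\|_\omega\le C2^{-sJ}+\big(\e\Lambda^6\,C^J2^{\beta J^2/2}\big)^{1/2}.
\]
Take $J=\lfloor J_\e\rfloor-J_1$, with $J_\e$ as in \eqref{eq:Je} and $J_1$ a fixed integer. Then $J^2\le J_\e^2-2J_1J$, and $\Lambda\le CJ^2$ once $\e$ is so small that $J>J_1$. The quantity in parentheses is thus at most $(C2^{-\beta J_1})^J$, with $C$ independent of $J_1$. For $J_1$ large this is at most $2^{-2sJ}$. By \eqref{eq:fB} and \eqref{eq:Je},
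\[
\|B^\e-B\|_{L^2(0,R)}\le C2^{-sJ}\le C\,r_\beta(\e).
\]

For samples, choose $\e$ as in \eqref{eq:en}. Then $r_\beta(\e)\le C\,r_\beta(n^{-1/2})$, and the bounds above hold outside an event of probability $2n^{-2}$. On that event \eqref{eq:C} and \eqref{eq:Be} still give $\|B^\e\|_{L^2(0,R)}\le C\e^{-2}\le Cn$. Its contribution to the expected error is at most $C/n$, which is negligible.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Recovery from a Synchronized Culture}\label{sec:sync}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

A steady distribution has a second limitation. By \eqref{eq:marg} it is also the steady distribution for the size-dependent rate $N_d/N$ per unit time, so it cannot show that the trigger is not size. We now observe that both limitations disappear if one follows a culture started from newborn cells, such as those produced by membrane elution \cite{HC}.

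Let $\kappa=\delta_{1/2}$. In \eqref{eq:model}, replace $B(a)$ by an arbitrary nonnegative function $B(y,x)$ of the birth size $y=x-a$ and of the size $x$. This is a form of the age-size model of Bell and Anderson \cite{BA}, and it contains division triggered by size, by age and by increment. Take $p(0,a,x)=\delta_0(a)N^0(x)$, and let $N(t,x)$ be the size marginal of the solution. Fix $0<x_1<x_2$ and set
\[
\tau(x)=\int_{x_1}^x\frac{dy}{g(y)},\qquad\Delta=\{x_1<y<x<x_2\},\qquad\Omega=(0,\tau(x_2))\times(0,x_2).
\]

\begin{theorem}[Stability for an arbitrary trigger]
Assume \eqref{as:g} and $N^0\ge1/L$ on $(x_1,x_2)$. Consider two rates $B,\bar B$ that are at most $L$ on $\Delta$ and whose birth fluxes are at most $L$ on $\Omega$. Then, with $C$ depending only on $g,x_1,x_2,L$,
\[
\|B-\bar B\|_{L^2(\Delta)}\le C\|N-\bar N\|_{H^1(\Omega)}\le C\|N-\bar N\|_{H^2(\Omega)}^{1/2}\|N-\bar N\|_{L^2(\Omega)}^{1/2}.
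\]
\end{theorem}

The bound on the fluxes holds, by Gronwall's lemma, when $N^0$, $gB$ and $g\bar B$ are bounded. The exponent $1/2$ is the one found in \cite{PZ} for size-dependent rates.

\medskip
\proof Integrating \eqref{eq:model} in $a$ gives $\p_tN+\p_x(gN)=N_b-N_d$, where $N_d(t,x)=\frac14N_b(t,x/2)$. The last relation gives $\|N_d-\bar N_d\|_{L^2(\Omega)}\le\frac{\sqrt2}4\|N_b-\bar N_b\|_{L^2(\Omega)}$. Hence
\begin{equation}\label{eq:fluxt}
\|N_b-\bar N_b\|_{L^2(\Omega)}+\|N_d-\bar N_d\|_{L^2(\Omega)}\le C\|N-\bar N\|_{H^1(\Omega)} .
\end{equation}
Let $f(y,x)=B(y,x)\exp(-\int_y^xB(y,r)\,dr)$. A cell that divides with size $x$ at time $\tau(x)-\tau(y)$ was either present at time $0$ with size $y$, or was born later with some size $r\in(y,x)$. Integration along characteristics therefore gives, on $\Delta$,
\[
g(y)N^0(y)f(y,x)+\int_y^xN_b\big(\tau(r)-\tau(y),r\big)f(r,x)\,dr=N_d\big(\tau(x)-\tau(y),x\big).
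\]
For each $x$ this is a Volterra equation of the second kind in $y$, with a bounded kernel and with $gN^0\ge c$. Subtract the equations for $f$ and $\bar f$. The map $(y,x)\mapsto(\tau(x)-\tau(y),x)$ sends $\Delta$ injectively into $\Omega$, with Jacobian of modulus $1/g(y)$, and $\bar f\le L$. So Gronwall's lemma bounds $\|f-\bar f\|_{L^2(\Delta)}$ by a constant times the left hand side of \eqref{eq:fluxt}. We conclude with $B(y,x)=f(y,x)/(1-\int_y^xf(y,r)\,dr)$, where the denominator is at least $e^{-Lx_2}$. The second inequality of the theorem is Sobolev interpolation.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Conclusion and Questions for Further Research}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The steady size distribution determines the division rate of the adder model. For equal mitosis and the two classical growth laws, the optimal accuracy depends only on the regularity of the rate and on its order of vanishing at zero. It is never a power of the noise level, and a single convex program attains it. H\"older stability returns, for any dependence on age and size, when the time course of a synchronized culture is observed.

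Some questions remain open. For unequal division and $\beta\le s$, we do not know whether the lower bound $r_\beta$ is attained, since the product formula \eqref{eq:prod} is then lost. For other growth laws we have proved only the upper bound of Theorem~\ref{th:log}. Finally, we have followed \cite{DHRR,DOR} in sampling independently from the steady state. Cells of one colony are correlated, and with exactly exponential growth and equal mitosis the population oscillates instead of converging (see the discussion in \cite{DOR}). Our upper bounds apply to any data for which \eqref{eq:noise} can be established, but the lower bounds would need a separate argument in that setting.

\appendix
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Appendix}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We prove here the two lemmas that bound the smoothing effect of $\mu$, one in each direction.

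\subsection{An Infinite Product. Proof of Lemma~\ref{lm:prod}.}\label{ap:prod}

\noindent{\it A single factor}. Let $G(z)=(1+z)^\beta\hat f_*(z)$ for $\re z>-\sigma$. Integration by parts gives $G=c_*+\Psi$, where $c_*=f_*^{(\beta-1)}(0)\in[c,C]$ and $\Psi$ is the Laplace transform of the function $(1+\p_a)^\beta f_*$ on $(0,\infty)$. The product of this function with $e^{\sigma a}$ is bounded in $L^2$. By the Cauchy--Schwarz inequality and Plancherel's formula,
\[
|\Psi(z)|\le C(\sigma+\re z)^{-1/2},\qquad\int_\R|\Psi(x+i\xi)|^2d\xi\le C\quad\text{for }x>-\sigma .
\]
The set $\Sigma=\{\re z\ge0,\ |\Psi(z)|>c_*/2\}$ therefore lies in a strip $0\le\re z\le C_0$. Put $r=\sigma/8$. By the mean value inequality, the integral of $|\Psi|^2$ over a disc of radius $r/2$ centered in $\Sigma$ is at least $c$. So a maximal $r$-separated subset $\{\zeta_i\}$ of $\Sigma$ has at most $C$ points, and the discs $|z-\zeta_i|\le r$ cover $\Sigma$.

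The functions $G(\zeta_i+\cdot)$ are bounded by $C$ on $\re z>-4r$, and have modulus at least $c$ at the point $C_0+1$. By Montel's theorem, the holomorphic functions with these two properties form a compact family, which does not contain $0$. Each member thus has at most $C$ zeros in $|z|\le2r$, by Hurwitz's theorem, and its maximum modulus on $|z|\le r$ is at least $c$. Divide it by the monic polynomial with these zeros. The quotient is bounded by $C$ on $|z|\le3r$ by the maximum principle, has no zero in $|z|\le2r$, and has modulus at least $c$ somewhere in $|z|\le r$. Harnack's inequality, applied to the logarithm of $C$ over its modulus, bounds it from below on all of $|z|\le r$.

For $\re z\ge0$ outside $\Sigma$ we have $|G|\ge c_*/2$. Altogether, there are zeros $z_1,\dots,z_m$ of $G$, possibly repeated, with $m\le C$ and $\re z_l\ge-\sigma/4$, such that
\begin{equation}\label{eq:G}
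|G(z)|\ge c\prod_{l=1}^m\min(1,|z-z_l|),\qquad\re z\ge0 .
\end{equation}
Moreover $|\hat f_*(z)-1|\le C|z|$ for $\re z\ge-\sigma/4$, so $|z_l|\ge c$.

\medskip
\noindent{\it The product}. Let $z=1+i\xi$ with $|\xi|\le2^J$. Let $K=J+J_0$, where $J_0$ is a large fixed integer. By the inequality $|\hat f_*(z)-1|\le C|z|$, the factors with $j>K$ in \eqref{eq:prod} have a product of modulus at least $1/2$.

Let $t=2^{-2sJ}/(2mK+1)$. We discard the $\xi$ that are within $t$ of one of the points $2^j\operatorname{Im}z_l$, with $1\le j\le K$ and $1\le l\le m$. They form a set of measure at most $2^{-2sJ}$. For each $l$, at most one $j$ satisfies $|2^{-j}z-z_l|<|z_l|/4$, because this forces $\frac34|z_l|<2^{-j}|z|<\frac54|z_l|$. If that $j$ is at most $K$, we still have $|2^{-j}z-z_l|\ge2^{-K}t$. Hence \eqref{eq:G} gives
\[
\prod_{j=1}^K|G(2^{-j}z)|\ge c^{(m+1)K}(2^{-K}t)^m\ge C^{-J}.
\]
Finally $|1+2^{-j}z|\le3\cdot2^{\max(J-j,0)}$, so $\prod_{j\le K}|1+2^{-j}z|^\beta\le C^J2^{\beta J^2/2}$. Dividing the two estimates proves the lemma.
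\qed

\subsection{Domination of Derivatives. Proof of Lemma~\ref{lm:smooth}.}\label{ap:smooth}

\noindent{\it A relation between measures}. For finite positive measures on $\R$, write $\nu\preceq_h\tilde\nu$ if $\nu(O)\le\tilde\nu(O+[-h,h])$ for every interval $O$. Since $\nu_1*\nu_2(O)=\int\nu_1(O-y)\,\nu_2(dy)$, replacing one factor at a time gives
\begin{equation}\label{eq:dom}
\nu_1\preceq_{h_1}\tilde\nu_1,\quad\nu_2\preceq_{h_2}\tilde\nu_2\quad\Longrightarrow\quad\nu_1*\nu_2\preceq_{h_1+h_2}\tilde\nu_1*\tilde\nu_2 .
\end{equation}
Let $\mu_\theta$ be the conditional law of $X$ given the sequence $(\theta_j)$. It is the convolution of the densities $f_j(a)=\Theta_j^{-1}f_*(a/\Theta_j)$, $j\ge1$. We shall choose $f$ so that the distributional derivative $\p^k\mu_\theta$ is a finite measure and
\begin{equation}\label{eq:goal}
|\p^k\mu_\theta|\preceq_\rho\Gamma\mu_\theta .
\end{equation}
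Then $|\mu_\theta*\psi^{(k)}(x)|\le\|\psi\|_{L^\infty}|\p^k\mu_\theta|(x-I)\le\Gamma\|\psi\|_{L^\infty}\mu_\theta(x-I')$, and the inequality of the lemma follows by averaging over $(\theta_j)$.

\medskip
\noindent{\it A reference density}. Take any element of $\cU$, cut it off smoothly at a large value of $a$, add a small positive multiple of $a^se^{-2\sigma a}$, and normalize. The order is unchanged, and the change in $\|\cdot\|_{s,\sigma}$ can be made arbitrarily small. We obtain $f^\circ\in\cU$ that is positive and continuous on $(0,\infty)$ and is a multiple of $a^se^{-2\sigma a}$ for large $a$. Fix $c_0>0$ such that the ball of $\cF_\beta$ with center $f^\circ$ and radius $2c_0$ lies in $\cU$.

\medskip
\noindent{\it The case $\beta\le s$}. We take $f=f^\circ$ for all $J$, and $h=\rho/q$. On $\R$, the derivative $\p^\beta f_*=f_*^{(\beta-1)}(0)\delta_0+f_*^{(\beta)}\one_{a>0}$ is a finite measure. There is $a_1>0$ such that $|f_*^{(\beta)}|\le Cf_*$ on $(a_1,\infty)$. If an interval $O$ meets $[0,a_1]$, then $O+[-h,h]$ has $f_*$-mass at least $c$. Any other interval lies in $(-\infty,0)$ or in $(a_1,\infty)$. Hence $|\p^\beta f_*|\preceq_hCf_*$. By scaling, and since $\Theta_j\ge q^{-j}$,
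\[
|\p^\beta f_j|\preceq_{\Theta_jh}Cq^{\beta j}f_j .
\]
We put $\beta$ derivatives on each of $f_1,\dots,f_J$ and apply \eqref{eq:dom}. As $\sum_j\Theta_jh\le qh=\rho$, this gives \eqref{eq:goal} with $k=\beta J$ and $\Gamma=C^Jq^{\beta J(J+1)/2}$, which has the required form.

\medskip
\noindent{\it The case $\beta=\infty$}. Now $f^\circ$, extended by zero, belongs to $H^s(\R)$. By continuity of translations there is $0<h\le\rho/2$ such that $\|f^\circ(\cdot-y)-f^\circ\|_{s,\sigma}<c_0$ for $0\le y\le h$. Let $f$ be the convolution of $f^\circ$ with $J$ copies of the uniform density on $[0,h/J]$. It is an average of such translates. So it has order $\infty$, lies within $c_0$ of $f^\circ$, and is at least $\min_{[\rho/2,4\rho]}f^\circ$ on $I'$.

The density $f_*$ has $J$ convolution factors equal to the probability density $\nu$ proportional to $e^{-\ell a}\one_{[0,h/J]}$. Since $\ell\le C$, the measure $|\p\nu|$ has mass at most $CJ$. It is carried by $[0,h/J]$, so $|\p\nu|\preceq_{h/J}CJ\nu$. By \eqref{eq:dom}, $|\p^Jf_*|\preceq_h(CJ)^Jf_*$. Since $1/q\le\Theta_1\le1$, the same relation holds for $f_1$ with a larger $C$. Putting all $J$ derivatives on $f_1$ gives \eqref{eq:goal} with $k=J$ and $\Gamma=(CJ)^J$.
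\qed

\begin{thebibliography}{99}

\bibitem{PZ} B. Perthame and J. P. Zubelli. On the inverse problem for a size-structured population model. {\em Inverse Problems} 23 (2007), 1037--1052.

\bibitem{Amir} A. Amir. Cell size regulation in bacteria. {\em Phys. Rev. Lett.} 112 (2014), 208102.

\bibitem{Campos} M. Campos et al. A constant size extension drives bacterial cell size homeostasis. {\em Cell} 159 (2014), 1433--1446.

\bibitem{Taheri} S. Taheri-Araghi et al. Cell-size control and homeostasis in bacteria. {\em Current Biology} 25 (2015), 385--391.

\bibitem{DPZ} M. Doumic, B. Perthame and J. P. Zubelli. Numerical solution of an inverse problem in size-structured population dynamics. {\em Inverse Problems} 25 (2009), 045008.

\bibitem{DHRR} M. Doumic, M. Hoffmann, P. Reynaud-Bouret and V. Rivoirard. Nonparametric estimation of the division rate of a size-structured population. {\em SIAM J. Numer. Anal.} 50 (2012), 925--950.

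\bibitem{DT} M. Doumic and L. M. Tine. Estimating the division rate for the growth-fragmentation equation. {\em J. Math. Biol.} 67 (2013), 69--103.

\bibitem{BDE} T. Bourgeron, M. Doumic and M. Escobedo. Estimating the division rate of the growth-fragmentation equation with a self-similar kernel. {\em Inverse Problems} 30 (2014), 025007.

\bibitem{DH} M. Doumic and M. Hoffmann. Individual and population approaches for calibrating division rates in population dynamics: application to the bacterial cell cycle. arXiv:2108.13155.

\bibitem{DOR} M. Doumic, A. Olivier and L. Robert. Estimating the division rate from indirect measurements of single cells. {\em Discrete Contin. Dyn. Syst. Ser. B} 25 (2020), 3931--3961.

\bibitem{HWG} A. J. Hall, G. C. Wake and P. W. Gandar. Steady size distributions for cells in one-dimensional plant tissues. {\em J. Math. Biol.} 30 (1991), 101--123.

\bibitem{IVT} V. K. Ivanov, V. V. Vasin and V. P. Tanana. {\em Theory of Linear Ill-Posed Problems and its Applications}. VSP, Utrecht, 2002.

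\bibitem{HW} T. Hohage and F. Weidling. Characterizations of variational source conditions, converse results, and maxisets of spectral regularization methods. {\em SIAM J. Numer. Anal.} 55 (2017), 598--620.

\bibitem{Talenti} G. Talenti. Recovering a function from a finite number of moments. {\em Inverse Problems} 3 (1987), 501--517.

\bibitem{CQ} C. Canuto and A. Quarteroni. Approximation results for orthogonal polynomials in Sobolev spaces. {\em Math. Comp.} 38 (1982), 67--86.

\bibitem{GM} P. Gabriel and H. Martin. Steady distribution of the incremental model for bacteria proliferation. {\em Netw. Heterog. Media} 14 (2019), 149--171.

\bibitem{Vervaat} W. Vervaat. On a stochastic difference equation and a representation of non-negative infinitely divisible random variables. {\em Adv. Appl. Probab.} 11 (1979), 750--783.

\bibitem{Massart} P. Massart. The tight constant in the Dvoretzky--Kiefer--Wolfowitz inequality. {\em Ann. Probab.} 18 (1990), 1269--1283.

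\bibitem{Tsybakov} A. B. Tsybakov. {\em Introduction to Nonparametric Estimation}. Springer, New York, 2009.

\bibitem{HC} C. E. Helmstetter and D. J. Cummings. Bacterial synchronization by selection of cells at division. {\em Proc. Natl. Acad. Sci. USA} 50 (1963), 767--774.

\bibitem{BA} G. I. Bell and E. C. Anderson. Cell growth and division. I. A mathematical model with applications to cell volume distributions in mammalian suspension cultures. {\em Biophys. J.} 7 (1967), 329--351.

\end{thebibliography}

\end{document}
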